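\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Mg}{\overline{\mathcal M}_g}
\newcommand{\T}{\mathcal T}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Dehn twists of order four]{Representations of mapping class groups with Dehn twists of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 14H10, 32Q30}
\keywords{mapping class groups, Dehn twists, harmonic bundles}

\begin{abstract}
Quantum representations show that the quotient of the mapping class group by the $k$-th powers of Dehn twists is infinite for almost all $k$, but they leave out $k=4$. We prove that for $k=4$ and odd genus $g\geq 3$ every complex linear representation of this quotient has virtually nilpotent image.
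\end{abstract}
\maketitle

\section*{Introduction}
Let $\Gamma_g$ be the mapping class group of a closed oriented surface of genus $g$ and $G_g(k)$ be its quotient by the subgroup generated by the $k$-th powers of all Dehn twists. The problem of deciding when $G_g(k)$ is finite goes back to J. Birman \cite{Bi}.

In \cite{Hu} S. Humphries shows that $G_g(2)$ is finite and that $G_2(k)$ is infinite for $k\geq 4$. In higher genus L. Funar proves that $G_g(k)$ is infinite for $k\notin\{1,2,3,4,6,8,12\}$ (see \cite{F1,F2}). He does so by exhibiting linear representations with infinite image, which come from topological quantum field theory. These images can be very large: for $k=5$ they are dense in a projective unitary group \cite{LW}. One may ask whether some other construction gives representations of this kind for $k=4$. We prove that in odd genus there is none.

\begin{Main}
Let $g\geq 3$ be odd. Every finite dimensional complex representation of a finite index subgroup of $G_g(4)$ has virtually nilpotent image.
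\end{Main}

No assumption is made on the dimension, on semisimplicity or on the origin of the representation. It follows that $G_g(4)$ has an infinite complex linear image if and only if one of its finite index subgroups surjects onto $\Z$. The theorem falls short of a solution of the finiteness problem in two ways. It does not decide whether $G_g(4)$ itself is finite. Moreover, in even genus we obtain the same conclusion only when the separating twists have order at most three.\\

There are three sections. The first one deals with an arbitrary smooth projective variety. We call a curve in it \emph{solvable} if the fundamental group of its normalization has virtually solvable image. We prove that, if no nonzero nef class vanishes on all solvable curves, then all complex linear images of the fundamental group are virtually nilpotent. The main tool is a semipositive $(1,1)$-form which measures how far a Higgs field is from being normal.

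In the second section we realize the groups we need as fundamental groups of finite covers of the moduli space $\Mg$ of stable curves. We then find solvable curves over some one dimensional boundary strata. They come from the triangle groups $(2,3,4)$ and $(2,4,4)$.

In the third section we show that, for odd $g$, no nonzero divisor class vanishes on all these strata, and we deduce the theorem.\\

The orbifold structures on $\Mg$ attached to the groups $G_g(k)$ have been studied by P. Eyssidieux and L. Funar in \cite{EF}. The idea of computing a Hodge theoretic class of a representation of $\Gamma_g$ from its restriction to boundary strata is due to B. Deroin and B. Eynard \cite{DE}, who use it for Toledo invariants of quantum representations. The first section is close to the weak Lefschetz theorems of B. Lasell and M. Ramachandran \cite{LR} and of K. Zuo \cite{Zu}, which concern curves on which a representation is trivial. Finiteness of monodromy is also propagated from special curves in \cite{BW}, in the study of representations of $\mathrm{Aut}(F_n)$.\\

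The intersection numbers on $\Mg$ that we use are collected in the Appendix.

\section{Solvable curves}
In this section $Y$ is a smooth connected complex projective variety. An irreducible curve $C\subset Y$, with normalization $C^{\nu}$, is \emph{solvable} if the image of $\pi_1(C^{\nu})$ in $\pi_1(Y)$ is virtually solvable. We consider the following condition:
\begin{itemize}
\item[(N)] the only nef class in $N^1(Y)_{\R}$ having degree zero on all solvable curves is the zero class.
\end{itemize}

\begin{Lem}\label{cover}
If $Y$ satisfies {\rm (N)}, then so does any connected finite \'etale Galois cover $q:Y'\lra Y$.
\end{Lem}
\begin{proof}
Let $\eta'$ be a nef class vanishing on the solvable curves of $Y'$. These curves are permuted by the Galois group and include the components of the inverse image of any solvable curve of $Y$. Hence the sum of the conjugates of $\eta'$ equals $q^*\eta$, where $\eta$ is nef and vanishes on the solvable curves of $Y$. Thus $\eta=0$. Since all the conjugates are nef, this gives $\eta'=0$.
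\end{proof}

\subsection{A semipositive form}
Let $\rho:\pi_1(Y)\lra GL_N(\C)$ be a semisimple representation and $(E,D)$ be the associated flat bundle. We recall some results of K. Corlette and C. Simpson (see \cite{Co} and \cite{Si}, \S1). The bundle $E$ has a harmonic metric, unique up to flat automorphisms. This gives a decomposition
$$D=\nabla+\theta+\theta^*,$$
where $\nabla$ is the Chern connection of a holomorphic structure on $E$ and $\theta$ is a holomorphic one-form with values in $\mathrm{End}(E)$ such that $\theta\wedge\theta=0$ and $\nabla\theta=0$. Harmonic metrics pull back to harmonic metrics under morphisms of smooth projective varieties, and a flat bundle with a harmonic metric is semisimple.

The \emph{energy form}
$$e=i\tr(\theta\wedge\theta^*)$$
is a smooth closed $(1,1)$-form. Since $\theta\wedge\theta=0$, the endomorphisms $\theta(v)$, $v\in T_yY$, commute. Hence their eigenvalues are given by linear forms $\alpha_1,\dots,\alpha_N\in T^*_yY$, defined up to order. We put
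$$s=i\sum_{j=1}^N\alpha_j\wedge\bar\alpha_j .$$
This is a continuous $(1,1)$-form, analogous to the current attached in \cite{Ey} to a representation over a local field. By Schur's inequality
$$\sum_j|\alpha_j(v)|^2\leq \tr\big(\theta(v)\theta(v)^*\big),$$
with equality if and only if $\theta(v)$ is a normal endomorphism. In particular $e-s$ is semipositive.

\begin{Lem}\label{class}
There is a nef class $\eta_{\rho}\in N^1(Y)_{\R}$ such that
$$\eta_{\rho}\cdot C=\int_{C^{\nu}}(e-s)$$
for every irreducible curve $C$. If $\eta_{\rho}=0$, then $\theta(v)$ is normal for every tangent vector $v$.
\end{Lem}
\begin{proof}
The set
$$\Big\{(y,\alpha_1,\dots,\alpha_N):\ \det(t-\theta_y)=\prod_j(t-\alpha_j)\Big\}$$
is a closed subvariety of the total space of $(T^*Y)^{\oplus N}$, finite and surjective over $Y$. Let $p:Z\lra Y$ be a resolution of a component dominating $Y$. The $\alpha_j$ define holomorphic one-forms on the projective manifold $Z$, which are therefore closed. So $p^*s$ is a smooth closed form and $s=p_*p^*s/\deg p$ is closed as a current.

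By de Rham regularization, the continuous closed form $e-s$ is a uniform limit of smooth closed forms in its cohomology class. Hence its integral over any curve is computed by this class. Homological and numerical equivalence coincide for one-cycles with rational coefficients, so we get an element $\eta_{\rho}$ of $N^1(Y)_{\R}$. It is nef because $e-s$ is semipositive.

Let $\omega$ be a K\"ahler form in an ample class. If $\eta_{\rho}=0$, then
$$\int_Y(e-s)\wedge\omega^{\dim Y-1}=0.$$
This implies $e=s$, i.e.\ equality holds everywhere in Schur's inequality.
\end{proof}

\begin{Lem}\label{zero}
If $C$ is a solvable curve, then $\eta_{\rho}\cdot C=0$.
\end{Lem}
\begin{proof}
The pull-back of $E$ to $C^{\nu}$ has a harmonic metric, so the Zariski closure of its monodromy is reductive. The identity component of this closure is also solvable, hence it is a torus. On a finite \'etale cover of $C^{\nu}$ the flat bundle is therefore a direct sum of flat line bundles. An orthogonal sum of harmonic metrics on these line bundles is harmonic, and its Higgs field is diagonal, hence normal. By uniqueness, the Higgs field is normal for every harmonic metric. Thus $e=s$ on $C^{\nu}$.
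\end{proof}

\subsection{Primitive representations}
We say that $\rho:\pi_1(Y)\lra SL_N(\C)$ is \emph{primitive} if its restriction to every subgroup of index at most $N$ is irreducible.

\begin{Prop}\label{unitary}
Assume that $Y$ satisfies {\rm (N)}. Then every primitive representation is unitary. Moreover, there are finitely many of them in each dimension, up to isomorphism.
\end{Prop}
\begin{proof}
By Lemmas \ref{class} and \ref{zero} we have $\eta_{\rho}=0$. So at each point the $\theta(v)$ form a commuting family of normal endomorphisms. Their common eigenspaces are mutually orthogonal and are stable under $\theta$ and $\theta^*$.

Let $Y^0$ be the dense Zariski open set where the number of distinct $\alpha_j$ is maximal. Locally on $Y^0$ the eigenspaces give an orthogonal decomposition of $E$ into holomorphic subbundles. Such a decomposition is preserved by the Chern connection $\nabla$, hence by $D$. Thus the monodromy of $\pi_1(Y^0)$ permutes the eigenspaces. This group surjects onto $\pi_1(Y)$ and the stabilizer of an eigenspace has index at most $N$. Since $\rho$ is primitive, there is only one eigenspace, i.e.\ $\theta$ is scalar. On the other hand $\tr\theta=0$, because $\det\rho$ is trivial. So $\theta=0$ and $\rho$ is unitary.

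The group $\pi_1(Y)$ has finitely many subgroups of index at most $N$. Hence primitive representations give a Zariski open subset of the affine variety of $SL_N$-characters. The trace functions generate the coordinate ring of this variety and are bounded on this subset. Therefore the subset is finite.
\end{proof}

The finite set in the Proposition is stable under $\mathrm{Aut}(\C)$, so all its elements can be defined over a number field. The next proof follows Simpson's argument for the arithmetic descent of rigid representations (Theorem 4, \cite{Si}).

\begin{Lem}\label{torsion}
Assume that $Y$ satisfies {\rm (N)}. If $\rho$ is primitive and $C$ is a solvable curve, then $\pi_1(C^{\nu})$ has finite image under $\rho$.
\end{Lem}
\begin{proof}
Since $\rho$ is unitary, the closure of the image of $\pi_1(C^{\nu})$ is a compact group whose identity component is a torus. So on a connected finite \'etale cover $C'$ of $C^{\nu}$ the representation is a sum of characters $\chi_1,\dots,\chi_N$. We show that they have finite order.

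The primitive representations of dimension $N$ are finite in number and $\pi_1(Y)$ is finitely generated. Hence there is a prime $\ell$ such that they are all integral at the places over $\ell$. We fix an isomorphism $\C\cong\overline{\Q}_{\ell}$. Then these representations are exactly the restrictions of the continuous representations
$$\pi_1^{\text{\'et}}(Y)\lra SL_N(\overline{\Q}_{\ell})$$
which are irreducible on all open subgroups of index at most $N$.

Let $k\subset\C$ be a finitely generated field over which $Y$, $C'$, the morphism $C'\lra Y$ and a base point of $C'$ are defined. The group $\mathrm{Gal}(\bar k/k)$ acts compatibly on the geometric \'etale fundamental groups of $C'$ and $Y$. By the previous description it permutes the classes of primitive representations. So a finite index subgroup fixes the class of $\rho$. This subgroup is closed, since it is defined by equalities of traces. It permutes the $\chi_j$, hence after a finite extension of $k$ we can assume that each $\chi_j$ is Galois invariant.

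Then $\chi_j$ factors through the Galois coinvariants of $\pi_1^{\text{\'et}}(C'_{\bar k})^{ab}$, which is the full Tate module of the Jacobian of $C'$. By a theorem of N. Katz and S. Lang \cite{KL}, the coinvariants of the full Tate module of an abelian variety over a finitely generated field of characteristic zero form a finite group.
\end{proof}

To control the finite places we use the following reduction theorem.

\begin{Thm}[L. Katzarkov \cite{Ka}, P. Eyssidieux \cite{Ey}]\label{reduction}
Let $L$ be a finite extension of $\Q_p$ and $\tau:\pi_1(Y)\lra GL_N(L)$ be a representation with reductive Zariski closure. There is a surjective morphism $r:Y\lra Z$ to a normal projective variety such that an irreducible subvariety of $Y$ is mapped to a point if and only if the fundamental group of its normalization has bounded image under $\tau$.
\end{Thm}

\begin{Prop}\label{finite}
If $Y$ satisfies {\rm (N)}, then every primitive representation has finite image.
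\end{Prop}
\begin{proof}
Let $\rho$ be primitive and defined over a number field $F$. We apply Theorem \ref{reduction} to the completion of $F$ at a finite place. By Lemma \ref{torsion} the morphism $r$ contracts all solvable curves. So the pull-back of an ample class of $Z$ is nef and vanishes on them. By (N) the variety $Z$ is a point, i.e.\ $\rho$ is bounded at this place.

It follows that the traces of $\rho$ are algebraic integers of $F$. The Galois conjugates of $\rho$ are primitive, hence unitary, so all conjugates of these traces have absolute value at most $N$. Therefore the set of traces is finite. Since $\rho$ is irreducible, its image contains a basis $B_1,\dots,B_{N^2}$ of the matrix algebra. An element $A$ of the image is determined by the numbers $\tr(AB_j)$, so the image is finite.
\end{proof}

\subsection{Arbitrary representations}
The solvable case is handled by the following result.

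\begin{Thm}[T. Delzant \cite{De}]\label{delzant}
If the fundamental group of a compact K\"ahler manifold has a solvable quotient which is not virtually nilpotent, then one of its finite index subgroups surjects onto the fundamental group of a closed orientable surface of genus at least two.
\end{Thm}

\begin{Thm}\label{general}
Assume that $Y$ satisfies {\rm (N)}. Then every finite dimensional complex representation of a finite index subgroup of $\pi_1(Y)$ has virtually nilpotent image.
\end{Thm}
\begin{proof}
By Lemma \ref{cover} we can replace $Y$ by a finite \'etale Galois cover. So we can assume that the representation is defined on $\pi_1(Y)$ and that the Zariski closure $H$ of its image is connected.

If $H$ is not solvable, then it has an irreducible algebraic representation in $SL_N(\C)$ for some $N\geq 2$. All finite index subgroups of $\pi_1(Y)$ have Zariski dense image in $H$. Hence we get a primitive representation with infinite image, contradicting Proposition \ref{finite}.

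This proves that all complex linear images of finite index subgroups of $\pi_1(Y)$ are virtually solvable. In particular none of these subgroups surjects onto a surface group of genus at least two. Since $H$ is solvable, the statement follows from Theorem \ref{delzant}.
\end{proof}

\section{Fourth powers of Dehn twists}
Let $S$ be a closed oriented surface of genus $g\geq 3$ and $\Gamma=\Gamma_g$. We denote by $T_c$ the Dehn twist along a simple closed curve $c$. A \emph{multitwist} is a product of powers of twists along disjoint curves. We fix an integer $m\geq 1$ and put
$$K=\langle\, T_c^4,\ T_d^m:\ c \mbox{ nonseparating},\ d \mbox{ separating}\,\rangle,\qquad G=\Gamma/K.$$
For $m=4$ we have $G=G_g(4)$. Note that all multitwists have finite order in $G$.

\subsection{Small subsurfaces}
We refer to \cite{FM} for the standard relations in $\Gamma$.

\begin{Lem}\label{torus}
Let $P\subset S$ be a one-holed torus with boundary $c$. Then the mapping class group of $P$ has finite image in $G$ and $T_c^2=1$ in $G$.
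\end{Lem}
\begin{proof}
The mapping class group of $P$ is the braid group $B_3$. Its standard generators $\sigma_1,\sigma_2$ are twists along nonseparating curves and $T_c=z^2$, where $z=(\sigma_1\sigma_2)^3$ is central. The quotient of $B_3$ by the relation $\sigma_1^4=1$ has order $96$ (see \cite{Cx}). Adding the relation $z=1$ we get the triangle group $(2,3,4)$, which has order $24$. Hence $z^4=1$ in $G$.
\end{proof}

Let $\sigma$ be a multicurve with $3g-4$ components. Cutting $S$ along $\sigma$ we obtain some pairs of pants and one more piece $W$, which is a one-holed torus or a four-holed sphere. We consider three types:
\begin{itemize}
\item[a)] $W$ is a one-holed torus;
\item[b)] $W$ is a four-holed sphere and two of its boundary components are the two sides of the same curve of $\sigma$;
\item[c)] $W$ is a four-holed sphere and three of its boundary components bound one-holed tori outside $W$.
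\end{itemize}

\begin{Prop}\label{stab}
If $\sigma$ is of type {\rm a)} or {\rm b)}, then its stabilizer $\Gamma_{\sigma}$ has virtually solvable image in $G$. The same holds for type {\rm c)} when $m\leq 3$.
\end{Prop}
\begin{proof}
The twists along the components of $\sigma$ and along the curves in $W$ generate a finite index subgroup of $\Gamma_{\sigma}$, in which the former twists are central. Let $A$ be the image of this subgroup in $G$, taken modulo the twists along $\sigma$. It is enough to prove that $A$ is virtually abelian. In case a) it is finite by Lemma \ref{torus}.

In the other cases $A$ is generated by three twists $T_x,T_y,T_z$, where $x,y,z$ realize the three partitions of the boundary components of $W$ into pairs. The lantern relation gives $T_xT_yT_z=1$ in $A$.

In case b), let $x$ be the curve which encloses the two identified boundary components. It bounds a one-holed torus in $S$, so $T_x^2=1$ by Lemma \ref{torus}. Each of $y,z$ separates these two components in $W$, hence it is nonseparating in $S$. Thus $A$ is a quotient of the Euclidean triangle group $(2,4,4)$.

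In case c) the three curves are separating, so $A$ is a quotient of the triangle group $(m,m,m)$. This is finite or Euclidean for $m\leq 3$.
\end{proof}

\subsection{Projective models}
Let $\Gamma[4]$ be the kernel of the action of $\Gamma$ on $H_1(S,\Z/4)$. It contains $K$. Let $\Lambda$ be a normal subgroup of finite index in $\Gamma$ such that
$$K\subset\Lambda\subset\Gamma[4].$$
We denote by $M$ the subgroup generated by the multitwists which belong to $\Lambda$. It is normal and contains $K$.

Let $\T$ be the Teichm\"uller space of $S$ and
$$f:X\lra\Mg$$
be the normalization of the coarse moduli space $\Mg$ in the cover $\T/\Lambda$. The variety $X$ is normal and projective, and $f$ is the quotient by $\Gamma/\Lambda$. We fix a projective resolution $\mu:Y\lra X$.

We recall the description of $X$ by means of the augmented Teichm\"uller space $\overline{\T}$ (see \cite{HV}). This is the union of the Teichm\"uller spaces $\T(\sigma)$ of the nodal surfaces obtained by pinching the multicurves $\sigma$. Each point has a neighbourhood which is invariant under its stabilizer and is disjoint from its other translates. We have $X=\overline{\T}/\Lambda$, and this space has quotient singularities. Finally, the elements of $\Gamma[4]$ are pure (see \cite{Iv}, Ch.~1), so those fixing a point of $\T(\sigma)$ are multitwists along $\sigma$.

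\begin{Lem}\label{pi}
There are natural isomorphisms $\pi_1(Y)\cong\pi_1(X)\cong\Lambda/M$.
\end{Lem}
\begin{proof}
The first one holds for any resolution of a variety with quotient singularities (Theorem 7.8, \cite{Ko}).

The stabilizers in $\Lambda$ of the points of $\overline{\T}$ are contained in $M$. So $\overline{\T}/M\lra X$ is a connected regular covering with group $\Lambda/M$. Since $X$ is normal, the inclusion of $\T/\Lambda$ is surjective on fundamental groups. We obtain surjections
$$\Lambda\lra\pi_1(X)\lra\Lambda/M,$$
whose composition is the natural one. A multitwist in $\Lambda$ is represented, up to conjugation, by loops in arbitrarily small neighbourhoods of a boundary point of $X$. Hence it is trivial in $\pi_1(X)$, and the second surjection is an isomorphism.
\end{proof}

If $\sigma$ has $3g-4$ components, the closure of the image of $\T(\sigma)$ in $\Mg$ is an irreducible curve $F_{\sigma}$.

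\begin{Lem}\label{curves}
Assume that $\Gamma_{\sigma}$ has virtually solvable image in $G$. Then any irreducible curve in $Y$ which maps onto $F_{\sigma}$ is solvable.
\end{Lem}
\begin{proof}
Let $C$ be the image of the curve in $X$. By Lemma \ref{pi} it is enough to consider the image of $\pi_1(C^{\nu})$ in $\pi_1(X)$. After replacing $\sigma$ by a translate, $C^{\nu}$ contains
$$C^0=\T(\sigma)/(\Lambda\cap\Gamma_{\sigma})$$
as a dense Zariski open subset, and $\pi_1(C^0)$ surjects onto $\pi_1(C^{\nu})$. A loop in $C^0$ lifts to a path in $\T(\sigma)$ whose end points differ by an element of $\Lambda\cap\Gamma_{\sigma}$. The class of the loop in $\pi_1(X)=\Lambda/M$ is the class of this element. Since $K\subset M$, the image of $\Lambda\cap\Gamma_{\sigma}$ in $\Lambda/M$ is virtually solvable.
\end{proof}

\section{Linear images}
\subsection{Divisor classes}
We keep the notation of the previous section. The parity of the genus enters only in the following computation.

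\begin{Lem}\label{linear}
Let $D\in N^1(\Mg)_{\R}$ have degree zero on the curves $F_{\sigma}$ of types {\rm a)} and {\rm b)}. If $g$ is odd, then $D=0$. If $g$ is even, then $D$ is a multiple of
$$D_0=10\lambda-\delta_0-2\sum_{\substack{1\leq i\leq g/2\\ i\ \mathrm{odd}}}\delta_i,$$
and $D_0$ has positive degree on the curves of type {\rm c)}.
\end{Lem}
\begin{proof}
We write $D=a\lambda-\sum b_i\delta_i$ and put $b_{g-i}=b_i$ for $1\leq i\leq g/2$. By Lemma \ref{numbers} the hypothesis gives
$$a=12b_0-b_1,\qquad b_1=2b_0,\qquad b_{i+1}=b_1-b_i\quad (1\leq i\leq g-2).$$
Hence $a=10b_0$ and, for $1\leq i\leq g-1$, we have $b_i=2b_0$ if $i$ is odd and $b_i=0$ if $i$ is even.

If $g$ is odd, then $b_1=b_{g-1}=0$, so all the coefficients vanish. If $g$ is even, then $D=b_0D_0$. For $D_0$ we have $3b_1+b_3-3b_2=8$, which gives the last assertion.
\end{proof}

\begin{Prop}\label{N}
If $g$ is odd or $m\leq 3$, then $Y$ satisfies {\rm (N)}.
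\end{Prop}
\begin{proof}
Let $\eta$ be a nef class on $Y$ vanishing on all solvable curves. The curves contracted by $\mu$ are solvable by Lemma \ref{pi}. Since $X$ is $\Q$-factorial, the negativity lemma gives $\eta=\mu^*\xi$ for a class $\xi\in N^1(X)_{\R}$, which is nef. We can write
$$\sum_{\gamma\in\Gamma/\Lambda}\gamma^*\xi=f^*D,\qquad D\in N^1(\Mg)_{\R}.$$

Let $\sigma$ be of type a) or b), or of type c) if $m\leq 3$. Each curve in $f^{-1}(F_{\sigma})$ is the image of a curve in $Y$, which is solvable by Proposition \ref{stab} and Lemma \ref{curves}. So $\xi$ vanishes on all curves in $f^{-1}(F_{\sigma})$. These are permuted by $\Gamma/\Lambda$, hence $D\cdot F_{\sigma}=0$. By Lemma \ref{linear} we get $D=0$. Since the classes $\gamma^*\xi$ are nef, they all vanish.
\end{proof}

\subsection{The main theorem}
The theorem in the Introduction is the case $m=4$ of the following statement.

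\begin{Thm}\label{end}
Let $g\geq 3$ and $G$ be the quotient of $\Gamma_g$ by the fourth powers of the nonseparating Dehn twists and the $m$-th powers of the separating ones. Assume that $g$ is odd or $m\leq 3$. Then every finite dimensional complex representation of a finite index subgroup of $G$ has virtually nilpotent image.
\end{Thm}
\begin{proof}
Let $\rho$ be a representation of a finite index subgroup $G_1$. Its image is finitely generated, hence virtually torsion free by Selberg's lemma. So we can choose a normal finite index subgroup $\Lambda$ of $\Gamma$, with $K\subset\Lambda\subset\Gamma[4]$, such that $\Lambda/K\subset G_1$ and $\rho(\Lambda/K)$ is torsion free.

Multitwists have finite order in $G$, thus $\rho$ is trivial on $M/K$. By Lemma \ref{pi}, the restriction of $\rho$ to $\Lambda/K$ factors through $\pi_1(Y)$. The result follows from Proposition \ref{N} and Theorem \ref{general}.
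\end{proof}

\begin{Cor}
Let $g\geq 3$ be odd. Then:
\begin{itemize}
\item[i)] no finite index subgroup of $G_g(4)$ has a Zariski dense homomorphism to a nontrivial connected semisimple complex algebraic group, or a surjection onto a nonabelian free group;
\item[ii)] $G_g(4)$ has a complex linear representation with infinite image if and only if one of its finite index subgroups surjects onto $\Z$.
\end{itemize}
\end{Cor}
\begin{proof}
The images in i) would be linear and not virtually nilpotent. An infinite finitely generated virtually nilpotent group has a finite index subgroup which surjects onto $\Z$. This gives one implication in ii). For the other one, embed $\Z$ in $\C^*$ and take the induced representation.
\end{proof}

\begin{Cor}
Let $g\geq 3$ be odd and $\mathbb V$ be a polarizable variation of integral Hodge structure on the moduli stack $\mathcal M_g$. Assume that its local monodromies along the boundary divisors are finite, and that the one along $\delta_0$ has order dividing four. Then $\mathbb V$ has finite monodromy.
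\end{Cor}
\begin{proof}
The monodromy representation factors through $G$ for some $m$. The identity component of its Zariski closure is semisimple (\cite{Dl}, \S4.2) and is nilpotent by Theorem \ref{end}. So it is trivial.
\end{proof}

\begin{Rem}
The exponent four cannot be replaced by five, because of the density theorem in \cite{LW}. For even $g$ and $m=4$ the curves of type c) give the hyperbolic triangle group $(4,4,4)$, and our argument does not exclude the class $D_0$. We do not know whether Theorem \ref{end} holds in this case.
\end{Rem}

\appendix
\section{Divisors on $\Mg$}
For $g\geq 3$ the space $N^1(\Mg)_{\R}$ is spanned by the Hodge class $\lambda$ and the boundary classes $\delta_0,\dots,\delta_{[g/2]}$ (see \cite{AC}). Let
$$D=a\lambda-\sum_{i=0}^{[g/2]}b_i\delta_i,\qquad b_{g-i}=b_i\quad (1\leq i\leq g/2).$$
For a multicurve of type b), the closure of $W$ in $S$ is a two-holed torus. Its complement is either connected of genus $g-2$, or it has two components of genus $i$ and $g-1-i$, where $1\leq i\leq g-2$. All these cases occur. The following numbers were computed by C. Faber \cite{Fa} (see also Theorem 2.1, \cite{GKM}).

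\begin{Lem}\label{numbers}
Up to a positive factor, $D\cdot F_{\sigma}$ is given by:
$$\begin{array}{ll}
a-12b_0+b_1 & \mbox{for type {\rm a)};}\\
2b_0-b_1 & \mbox{for type {\rm b)}, with connected complement;}\\
b_i+b_{i+1}-b_1 & \mbox{for type {\rm b)}, with components of genus } i \mbox{ and } g-1-i;\\
3b_1+b_3-3b_2 & \mbox{for type {\rm c)}.}
\end{array}$$
\end{Lem}

The first line is the degree on a pencil of plane cubics attached to a fixed curve at a base point. In the other cases the family is parametrized by $\overline{\mathcal M}_{0,4}$ and $\lambda$ has degree zero. Each boundary component of $W$ contributes $-1$ to the class $\delta_i$ of its topological type. Each of the three curves $x,y,z$ in the proof of Proposition \ref{stab} contributes $+1$.

\end{document}
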